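\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\zs}{z_{\mathrm{st}}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[A sharp B\'ezout inequality for eigenfunctions]{A sharp B\'ezout inequality for sums of Laplace eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the common zeros of $n$ sums of Laplace eigenfunctions on a closed smooth Riemannian manifold of dimension $n$, each sum having its own maximal frequency. The coarse B\'ezout theorem of Buhovsky, Payette, Polterovich, Polterovich, Shelukhin and Stojisavljevi\'c bounds the number of zeros seen at resolution $\delta$ in terms of the largest frequency only, whereas the classical theorem predicts the product of the frequencies. We show that, for their count, the product bound fails on every manifold of dimension at least three. For the zeros which no perturbation of size $\delta$ can remove, we prove it on every manifold, with the optimal constant: combinations of the first $k_1,\dots,k_n$ eigenfunctions have at most $(n!+o(1))(k_1\cdots k_n)^{1/n}$ such zeros, even when $\delta$ is polynomially small.
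\end{abstract}

\maketitle

\section{Introduction}

This article studies the form taken by B\'ezout's theorem when polynomials are replaced by sums of Laplace eigenfunctions. Let $(M,g)$ be a closed connected smooth Riemannian manifold of dimension $n\geq 2$. Let $(\varphi_k)_{k\geq1}$ be an orthonormal basis of $L^2(M)$ made of real eigenfunctions,
\[
-\Delta\varphi_k=\mu_k^2\varphi_k,\qquad 0=\mu_1<\mu_2\leq\mu_3\leq\cdots,
\]
and let $\E_\Lambda$ be the real span of the $\varphi_k$ with $\mu_k\leq\Lambda$. A familiar heuristic compares the elements of $\E_\Lambda$ with polynomials of degree $\Lambda$. On the round sphere they are polynomials, and $n$ polynomials of degrees $d_1,\dots,d_n$ have at most $2d_1\cdots d_n$ nondegenerate common zeros on $\mathbb S^n$.

Arnold \cite[Problem 2003-10]{Arnold} proposed to look for estimates, in the spirit of Courant's nodal theorem, on the common zero set of several eigenfunctions. Averages are well understood. On homogeneous spaces they were computed by Gichev \cite{Gichev} and by Akhiezer and Kazarnovskii \cite{AK1}, and in general they can be written as mixed volumes \cite{AK2}. For individual functions the zero set may be wild: Buhovsky, Logunov and Sodin \cite{BLS} found a smooth metric on the two-torus for which some eigenfunctions have a level set with infinitely many components. Small oscillations must therefore be disregarded, as Polterovich and Sodin \cite{PS} did for nodal domains. For systems, this leads to the following count, introduced in \cite{BP}.

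\begin{definition}\label{def_z}
Let $f:M\to\R^n$ be continuous and let $\delta>0$. The coarse number of zeros $z(f,\delta)$ is the number of connected components of $\{|f|<\delta\}$ which contain a zero of $f$.
\end{definition}

The best known estimate on a general manifold is the coarse B\'ezout theorem:

\begin{theorem}[Buhovsky, Payette, Polterovich, Polterovich, Shelukhin, Stojisavljevi\'c \cite{BP}]\label{thm_BP}
For every integer $k>n/2$ there is $C>0$ such that, if $\Lambda\geq1$ and $f_1,\dots,f_n\in\E_\Lambda$ have unit norm in $L^2(M)$, then $f=(f_1,\dots,f_n)$ satisfies
\[
\forall\delta>0,\qquad z(f,\delta)\leq C\delta^{-n/k}\Lambda^n+C .
\]
\end{theorem}

A version for sub-Laplacians on nilmanifolds was recently obtained by Silvestre-Rosell\'o and Stojisavljevi\'c \cite{SS}. The proof of Theorem~\ref{thm_BP} goes back to an idea of Yomdin \cite{Yomdin}. It approximates all the components of $f$ by polynomials of bounded degree on the same small cubes, and so it only sees the largest frequency. It leaves open the estimate which the classical theorem actually predicts. If $f_j\in\E_{\Lambda_j}$ with $\Lambda_j\geq1$ and $\|f_j\|_{L^2}\leq1$, is it true that
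\begin{equation}\label{question}
z(f,\delta)\leq C(\delta)\,\Lambda_1\cdots\Lambda_n\ ?
\end{equation}

We show that \eqref{question} is false on every manifold of dimension $n\geq3$. The reason is that $z(f,\delta)$ also counts degenerate real zeros, for which B\'ezout's bound is already false for polynomials, by an example of Fulton (see \cite{BB2}). The zeros counted by the classical theorem are those which persist under perturbation. Their coarse counterpart comes from the study of robust intersections by Edelsbrunner, Morozov and Patel \cite{EMP} and by Franek and Kr\v{c}\'al \cite{FK}:

\begin{definition}\label{def_zs}
A connected component $W$ of $\{|f|<\delta\}$ is called stable if every continuous map $h:M\to\R^n$ with $\|h-f\|_{L^\infty}<\delta$ has a zero in $W$. The number of stable components is denoted by $\zs(f,\delta)$.
\end{definition}

Taking $h=f$ gives $\zs(f,\delta)\leq z(f,\delta)$. Our main result is that $\zs$ satisfies \eqref{question} for every smooth metric. We also find the best asymptotic constant. It is $n!$ times the constant in Weyl's law, and it does not deteriorate when $\delta$ is as small as any fixed negative power of the lowest frequency.

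The proof works on charts of fixed size instead of cubes of the size of a wavelength. On such a chart, $f_j$ agrees up to a negligible error with a trigonometric polynomial whose spectrum lies in a ball of radius proportional to $\Lambda_j$. Bernstein's mixed volume theorem then gives the sharp local count. The difficulty is to assemble the local approximations without creating a comparable number of new zeros. We do so with cut-off functions built from Chebyshev polynomials, which allow a single B\'ezout estimate to control all possible positions of the transition layers at once.

The results are stated in Section~\ref{sec_results}. Section~\ref{sec_stable} contains the proofs concerning stable zeros, and Section~\ref{sec_coarse} those concerning $z(f,\delta)$. Auxiliary lemmas and the algebraic results that we quote are gathered in Section~\ref{sec_appendix}.

\section{Statement of the main results}\label{sec_results}

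We write $V=\Vol(M)$, we denote by $\omega_n$ the volume of the unit ball of $\R^n$, and we set
\[
B_M=\frac{n!\,\omega_n V}{(2\pi)^n}.
\]
For $\Lambda_1,\dots,\Lambda_n\geq1$, let $\A(\Lambda_1,\dots,\Lambda_n)$ be the set of maps $f=(f_1,\dots,f_n)$ with $f_j\in\E_{\Lambda_j}$ and $\|f_j\|_{L^2}\leq1$ for all $j$. Two standard facts will be used: Weyl's law
\begin{equation}\label{weyl}
\dim\E_\Lambda\sim\frac{B_M}{n!}\,\Lambda^n\qquad(\Lambda\to+\infty),
\end{equation}
and the following consequence of elliptic regularity and Sobolev's embedding:
\begin{equation}\label{sobolev}
\forall\Lambda\geq1,\ \forall u\in\E_\Lambda,\qquad \|u\|_{C^l}\leq C_l\Lambda^{l+n}\|u\|_{L^2}.
\end{equation}

\subsection{The B\'ezout inequality for stable zeros}

\begin{theorem}\label{thm_main}
For all $\eta,\eps>0$ there is a constant $C>0$, depending only on $(M,g)$, $\eta$ and $\eps$, with the following property. If $\Lambda_1,\dots,\Lambda_n\geq1$, $f\in\A(\Lambda_1,\dots,\Lambda_n)$ and $0<\delta\leq1$, then there is a continuous map $h:M\to\R^n$ such that $\|h-f\|_{L^\infty}<\delta$ and
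\[
\#h^{-1}(0)\leq(B_M+\eta)\prod_{j=1}^n\big(\Lambda_j+C\delta^{-\eps}\big).
\]
In particular, the right-hand side is an upper bound for $\zs(f,\delta)$.
\end{theorem}

No relation between the $\Lambda_j$ is assumed. The resolution $\delta$ enters additively, whereas it multiplies the main term in Theorem~\ref{thm_BP}. On the round sphere $B_M=2$, which is the constant of the classical theorem. The next result shows that $B_M$ is optimal on every manifold and for all ratios between the frequencies.

\begin{theorem}\label{thm_sharp}
Let $a_1,\dots,a_n>0$ and $\eta>0$. There is $0<\delta\leq1$ such that, for every large enough $t$, some $f\in\A(a_1t,\dots,a_nt)$ satisfies
\[
\zs(f,\delta)\geq(B_M-\eta)\,a_1\cdots a_n\,t^n .
\]
\end{theorem}

If frequencies are replaced by indices, as in Courant's theorem, the geometry disappears from the constant.

\begin{corollary}\label{cor_index}
Let $\eta>0$ and $N\geq1$. There is $k_0$ such that, if $f_j$ is a real combination of $\varphi_1,\dots,\varphi_{k_j}$ with $\|f_j\|_{L^2}\leq1$ for $1\leq j\leq n$, if $k=\min_jk_j\geq k_0$, and if $k^{-N}\leq\delta\leq1$, then
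\[
\zs(f,\delta)\leq(n!+\eta)\,(k_1\cdots k_n)^{1/n}.
\]
There is no manifold on which $n!$ can be replaced by a smaller constant.
\end{corollary}

Since $\delta$ may be very small, we also obtain a bound on the exact number of solutions of $f=c$, outside a tiny set of right-hand sides.

\begin{corollary}\label{cor_exact}
Let $\eta>0$ and $N\geq1$. There is $\Lambda_0$ such that, if $\Lambda_0\leq\Lambda_1\leq\dots\leq\Lambda_n\leq\Lambda_1^N$ and $f\in\A(\Lambda_1,\dots,\Lambda_n)$, then
\[
\#f^{-1}(c)\leq(B_M+\eta)\,\Lambda_1\cdots\Lambda_n
\]
for all $c\in\R^n$ outside a set of Lebesgue measure at most $\Lambda_n^{-N}$.
\end{corollary}

These four statements are proved in Section~\ref{sec_stable}.

\subsection{The coarse number of zeros}

For $u\in C^\infty(M,\R)$, let $\Sigma_u=\{u=0,\ du\neq0\}$ be the regular part of its nodal set. When all the frequencies but one are fixed, the growth of $z(f,\delta)$ is bounded below by the volume of this hypersurface.

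\begin{theorem}\label{thm_lower}
Let $\delta_0=(4n\sqrt V)^{-1}$, let $u\in C^\infty(M,\R)$, and let $0<m<\mathcal H^{n-1}(\Sigma_u)$. For every large enough $t$ there is $v\in\E_t$ with $\|v\|_{L^2}\leq1$ such that
\[
z\big((u,\dots,u,v),\delta_0\big)\geq m\Big(\frac{t}{16\pi}\Big)^{n-1}.
\]
\end{theorem}

\begin{corollary}\label{cor_false}
If $n\geq3$, then \eqref{question} fails for $\delta=\delta_0$ on every manifold. If $n=2$ and \eqref{question} holds for $\delta=\delta_0$, then $\mathcal H^1(\Sigma_u)\leq C\Lambda$ for all $\Lambda\geq1$ and all $u\in\E_\Lambda$.
\end{corollary}

On surfaces, \eqref{question} thus contains Yau's upper bound for the nodal length, extended to sums of eigenfunctions. For analytic metrics that bound is due to Donnelly and Fefferman \cite{DF} and, for sums, to Jerison and Lebeau \cite{JL}. In this setting we determine the order of $z(f,\delta)$ in all dimensions, up to a logarithm.

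\begin{theorem}\label{thm_analytic}
Assume that $(M,g)$ is real analytic. There is $C>0$ such that, if $1\leq\Lambda_1\leq\dots\leq\Lambda_n$, $f\in\A(\Lambda_1,\dots,\Lambda_n)$, $f_1\neq0$ and $0<\delta\leq\frac12$, then
\[
z(f,\delta)\leq C\,\Lambda_1\Big(\Lambda_n+\log\frac1\delta\Big)^{n-1}\log\frac{\Lambda_n}{\delta}.
\]
\end{theorem}

The order $\Lambda_1\Lambda_n^{n-1}$ is attained, and \eqref{question} cannot be saved by requiring the $f_j$ to be distinct eigenfunctions:

\begin{example}\label{ex_torus}
On the flat torus $(\R/2\pi\Z)^n$ there are $\delta>0$ and an integer $q\geq n$ with the following property. For all positive integers $a$ and $b$ such that $2a$ divides $b$, there are eigenfunctions $f_1,\dots,f_n$ of norm at most $1$, with frequencies $a,2a,\dots,(n-1)a$ and $qb$, such that $z(f,\delta)\geq2ab^{n-1}$.
\end{example}

The proofs are given in Section~\ref{sec_coarse}. One case is not decided here, namely \eqref{question} for the count $z$ when $n=2$. We obtain it only for analytic metrics, and only up to the logarithmic factor of Theorem~\ref{thm_analytic}.

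\section{Proofs of the results on stable zeros}\label{sec_stable}

Given coordinates $y$ on an open set $U\subset M$, we write $|\xi|_x=|\sum_k\xi_k\,dy_k(x)|_g$ for $\xi\in\R^n$ and $x\in U$. We say that $(U,y)$ has distortion $\theta>1$ if $\theta^{-2}|dy|^2\leq g\leq\theta^2|dy|^2$ on $U$. In that case $\theta^{-1}|\xi|\leq|\xi|_x\leq\theta|\xi|$, and Riemannian and Euclidean volumes differ by a factor at most $\theta^n$.

For every $\theta>1$, the manifold is a finite union of compact sets $F_i$ with $\sum_i\Vol(F_i)=V$, each contained in a patch $(U_i,y)$ of distortion $\theta$. To see this, cover $M$ by small closed geodesic balls and remove from each ball the interiors of the preceding ones.

\subsection{Proof of Theorem~\ref{thm_main}}

By Theorem~\ref{thm_nash}, we may assume that $M$ is a nonsingular real algebraic subset of some $\R^L$. The metric remains an arbitrary smooth metric. A polynomial on $M$ means the restriction of a real polynomial on $\R^L$. We fix $\theta>1$ so close to $1$ that $\theta^{5n+1}B_M\leq B_M+\eta/2$.

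\subsubsection*{Step 1. An economical covering by algebraic charts}
Each compact set $y(F_i)$ can be covered by finitely many open cubes, with closures in $y(U_i)$, whose total volume is as close as we wish to that of $y(F_i)$. This gives open coordinate cubes $Q_1,\dots,Q_A$ covering $M$, with centres $y_a$ and sides $\ell_a$, such that
\[
\sum_{a=1}^A\ell_a^n\leq\theta^{n+1}V .
\]
The map $\phi_a^0=2\pi(y-y_a)/(\theta\ell_a)$ sends $\overline{Q_a}$ into $(-\pi,\pi)^n$, and
\[
\Big|\sum_k\xi_k\,d\phi^0_{a,k}\Big|_g\geq\frac{2\pi}{\theta^2\ell_a}|\xi|\qquad\text{on }\overline{Q_a}.
\]
By the Weierstrass theorem, the functions $\tan(\phi^0_{a,k}/2)$ can be approximated in $C^1(\overline{Q_a})$ by polynomials $q_{a,k}$. We define a smooth map $\phi_a:M\to(-\pi,\pi)^n$ by
\[
\phi_{a,k}=2\arctan q_{a,k},\qquad 1\leq k\leq n,
\]
and we put $r_a=\theta^4\ell_a/(2\pi)$. If the approximation is close enough, $\phi_a$ is a diffeomorphism from $Q_a$ onto an open set, and in the coordinates $\phi_a$ we have
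\begin{equation}\label{cotangent}
\forall x\in Q_a,\ \forall\xi\in\R^n,\qquad|\xi|_x\geq\theta\,\frac{|\xi|}{r_a}.
\end{equation}
The choice of $\theta$ gives
\begin{equation}\label{sum_r}
n!\,\omega_n\sum_{a=1}^Ar_a^n\leq\theta^{5n+1}B_M\leq B_M+\frac\eta2 .
\end{equation}

We next choose compact sets $K_a\subset Q_a$ which still cover $M$, and functions $\chi_a\in C_c^\infty(Q_a)$ equal to $1$ on an open neighbourhood $O_a$ of $K_a$. The Weierstrass theorem also provides polynomials $\psi_a$ such that
\begin{equation}\label{psi}
\psi_a<-1\ \text{ on }K_a,\qquad\psi_a>1\ \text{ on }M\setminus O_a .
\end{equation}
All these objects depend only on $(M,g)$ and $\eta$.

\subsubsection*{Step 2. Approximation by trigonometric polynomials}
Let $D_j\geq\Lambda_j$, $1\leq j\leq n$, be numbers to be chosen below. Through $\phi_a$, we regard $\chi_af_j$ as a smooth function on the torus $(\R/2\pi\Z)^n$. Let $T_{a,j}$ be the part of its Fourier series with frequencies $\xi\in\Z^n$, $|\xi|\leq r_aD_j$. This is a real trigonometric polynomial.

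Suppose that $|\xi|>r_aD_j$ and $\mu_k\leq\Lambda_j$. Then $\mu_k\leq|\xi|/r_a$, and \eqref{cotangent} shows that on $Q_a$
\[
|\xi|_x-\mu_k\geq(\theta-1)\frac{|\xi|}{r_a}\geq\kappa\,(|\xi|+\mu_k)
\]
for a fixed $\kappa>0$. By Lemma~\ref{lem_phase}, the Fourier coefficient of $\chi_a\varphi_k$ at $\xi$ is at most $C_N|\xi|^{-N}$ for every $N$. By \eqref{weyl} and the Cauchy--Schwarz inequality, that of $\chi_af_j$ is at most $C_ND_j^{n/2}|\xi|^{-N}$. Summing over $|\xi|>r_aD_j$ and renaming $N$, we get
\[
\sup_{O_a}|f_j-T_{a,j}\circ\phi_a|\leq C_ND_j^{-N}.
\]
We fix $N\geq1/\eps$ and take $D_j=\Lambda_j+C_0\delta^{-\eps}$. If $C_0$ is large enough, depending only on $(M,g)$, $\eta$ and $\eps$, the maps $T_a=(T_{a,1},\dots,T_{a,n})$ satisfy
\begin{equation}\label{approx}
\sup_{O_a}|f-T_a\circ\phi_a|<\frac\delta2,\qquad 1\leq a\leq A.
\end{equation}

These approximations are rational functions on $M$. Indeed,
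\[
e^{\pm i\phi_{a,k}}=\frac{(1\pm iq_{a,k})^2}{1+q_{a,k}^2}.
\]
Hence, with $S=\prod_{a,k}(1+q_{a,k}^2)$ and $d_j=\lceil D_j\max_ar_a\rceil$, the function $S^{d_j}\,T_{a,j}\circ\phi_a$ is a polynomial of degree at most $d_j\deg S$.

\subsubsection*{Step 3. Choice of the transition layers}
Let $m\geq1$ be an integer, let $\mathcal T_m$ be the Chebyshev polynomial of degree $m$, and set
\[
p_\pm=\tfrac12(1\pm\mathcal T_m),\qquad s_k=-\cos(k\pi/m),\quad0\leq k\leq m.
\]
On each interval $[s_{k-1},s_k]$, one of the two polynomials $p_\pm$ decreases from $1$ to $0$. Let $\rho_k:\R\to[0,1]$ be the continuous function equal to this polynomial on $[s_{k-1},s_k]$, to $1$ on $(-\infty,s_{k-1}]$, and to $0$ on $[s_k,+\infty)$. The point of this choice is that the $m$ cut-off functions $\rho_k$ are all made from the same four polynomials $0$, $1$, $p_+$ and $p_-$.

For $\tau=(\tau_1,\dots,\tau_A)\in\{0,1,p_+,p_-\}^A$, we define a smooth map $H^\tau:M\to\R^n$ by
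\[
H^\tau=\sum_{a=1}^A\tau_a(\psi_a)\prod_{b<a}\big(1-\tau_b(\psi_b)\big)\,T_a\circ\phi_a .
\]
Each $T_a\circ\phi_a$ is one of these $4^A$ maps. By Sard's theorem they have a common regular value $c\in\R^n$ with $|c|<\delta/2$. The function $S^{d_j}(H^\tau_j-c_j)$ is a polynomial of degree at most
\[
d_j\deg S+m\sum_a\deg\psi_a\leq C(D_j+m).
\]
Since $S>0$, Lemma~\ref{lem_bezout} shows that the set $Y=\bigcup_\tau(H^\tau)^{-1}(c)$ satisfies
\begin{equation}\label{Y}
\#Y\leq C_1\prod_{j=1}^n(D_j+m),
\end{equation}
where $C_1$ depends only on the objects of Step~1. In particular, $C_1$ is independent of $m$, and we fix $m$ so that $AC_1/m\leq\eta/2$.

For each $a$, the $m$ layers $\{s_{k-1}<\psi_a<s_k\}$ are pairwise disjoint. We can therefore choose $k_a$ such that the layer $L_a=\{s_{k_a-1}<\psi_a<s_{k_a}\}$ satisfies
\begin{equation}\label{layer}
\#(Y\cap L_a)\leq\frac{\#Y}{m}.
\end{equation}

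\subsubsection*{Step 4. The perturbation and its zeros}
We put
\[
\beta_a=\rho_{k_a}(\psi_a),\qquad w_a=\beta_a\prod_{b<a}(1-\beta_b),\qquad h=\sum_{a=1}^Aw_a\,T_a\circ\phi_a-c .
\]
By \eqref{psi}, $\beta_a=1$ on $K_a$ and $\beta_a=0$ outside $O_a$. So the $w_a$ are continuous and nonnegative, $w_a$ vanishes outside $O_a$, and
\[
\sum_aw_a=1-\prod_a(1-\beta_a)=1 .
\]
It follows from \eqref{approx} that $\|h-f\|_{L^\infty}<\delta$.

At each point $x$ there is some $\tau$ such that $h(x)=H^\tau(x)-c$. Hence all the zeros of $h$ belong to $Y$. By \eqref{Y} and \eqref{layer}, at most $\frac\eta2\prod_j(D_j+m)$ of them lie in $L_1\cup\dots\cup L_A$.

Let $x$ be one of the other zeros. Every $\beta_a(x)$ is then $0$ or $1$. If $a$ is the first index with $\beta_a(x)=1$, then $x\in O_a$ and $T_a(\phi_a(x))=c$. Since $c$ is a regular value of $T_a\circ\phi_a$, the point $(e^{i\phi_{a,k}(x)})_{1\leq k\leq n}$ is a nondegenerate solution in $(\C^*)^n$ of the Laurent system $T_a=c$. The Newton polytope of the $j$-th equation lies in the ball of radius $r_aD_j$. By Theorem~\ref{thm_bernstein} and the monotonicity of mixed volumes, there are at most $n!\,\omega_nr_a^nD_1\cdots D_n$ such solutions. As $\phi_a$ is injective on $O_a$, we deduce from \eqref{sum_r} that
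\[
\#h^{-1}(0)\leq\Big(B_M+\frac\eta2\Big)\prod_jD_j+\frac\eta2\prod_j(D_j+m)\leq(B_M+\eta)\prod_j\big(\Lambda_j+(C_0+m)\delta^{-\eps}\big).
\]
Finally, the stable components of $\{|f|<\delta\}$ are disjoint and each contains a zero of $h$. Theorem~\ref{thm_main} is proved. \qed

\subsection{Proof of Theorem~\ref{thm_sharp}}

Fix $\theta>1$, which will be taken close to $1$.

\subsubsection*{Step 1. A periodic model}
The Euclidean norm $|\xi|$ is a constant multiple of $\int_{\mathbb S^{n-1}}|\xi\cdot v|\,d\sigma(v)$. Taking Riemann sums, we see that every ball centred at $0$ is a Hausdorff limit of zonotopes $Z=\sum_{i=1}^R[-v_i,v_i]$. The volume of $Z$ is $2^n\sum_{i_1<\dots<i_n}|\det(v_{i_1},\dots,v_{i_n})|$, see \cite{Schneider}. We may thus choose nonzero vectors $v_i$ such that
\[
Z\subset\{|\xi|<\theta^{-1}\},\qquad\sum_{1\leq i_1,\dots,i_n\leq R}|\det(v_{i_1},\dots,v_{i_n})|>\theta^{-n-1}\,\frac{n!\,\omega_n}{2^n}.
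\]
Both conditions are open. So there are rational vectors $w_{ji}$, close to $a_jv_i$, such that
\begin{equation}\label{zonotope}
\sum_{i=1}^R[-w_{ji},w_{ji}]\subset\{|\xi|<a_j/\theta\},\qquad1\leq j\leq n,
\end{equation}
and
\begin{equation}\label{nu}
\nu:=\frac1{\pi^n}\sum_{i_1,\dots,i_n}|\det(w_{1i_1},\dots,w_{ni_n})|>\theta^{-n-1}\,\frac{n!\,\omega_n}{(2\pi)^n}\,a_1\cdots a_n .
\end{equation}
We define a map $\Phi=(\Phi_1,\dots,\Phi_n)$ on $\R^n$ by
\[
\Phi_j(y)=\prod_{i=1}^R\sin(w_{ji}\cdot y+\gamma_{ji}).
\]
It is periodic with respect to $2\pi q\Z^n$, where $q$ is a common denominator of the $w_{ji}$. The frequencies of $\Phi_j$ lie in the zonotope \eqref{zonotope}.

Suppose that some of the vectors $w_{ji}$ satisfy a nontrivial relation $\sum c_{ji}w_{ji}=0$. If the corresponding sines have a common zero, then $\sum c_{ji}\gamma_{ji}$ belongs to the countable set $\sum c_{ji}\pi\Z$. Hence we can choose the phases $\gamma_{ji}$ so that sines with linearly dependent frequencies never vanish simultaneously. At a zero of $\Phi$, exactly one factor of each $\Phi_j$ then vanishes, and the $n$ frequencies involved are independent. So every zero of $\Phi$ is nondegenerate.

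The zeros associated with given indices $i_1,\dots,i_n$ form a translate of a lattice of density $\pi^{-n}|\det(w_{1i_1},\dots,w_{ni_n})|$, and there are none if this determinant vanishes. Each period cell therefore contains exactly $\nu(2\pi q)^n$ zeros. By periodicity, there are $\rho,\delta_1>0$ such that the closed balls of radius $\rho$ around the zeros are disjoint, $|\Phi|\geq\delta_1$ on their boundaries, and $\Phi$ has degree $\pm1$ on each of them.

\subsubsection*{Step 2. Transfer to the manifold}
Using the sets $F_i$ and the inner regularity of the volume, we choose finitely many disjoint patches $(U_\alpha,y)$ of distortion $\theta$ and compact sets $K_\alpha\subset U_\alpha$ with $\sum_\alpha\Vol(K_\alpha)\geq V/\theta$. Let $\chi_\alpha\in C_c^\infty(U_\alpha,[0,1])$ be equal to $1$ near $K_\alpha$. We set
\[
u_j=\sum_\alpha\chi_\alpha\,\Phi_j(ty),\qquad f_j=V^{-1/2}\,\Pi_{a_jt}\,u_j,
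\]
where $\Pi_\Lambda$ is the orthogonal projection onto $\E_\Lambda$. Since $|u_j|\leq1$, we have $f\in\A(a_1t,\dots,a_nt)$. By \eqref{zonotope}, every frequency $\xi$ of $\Phi_j$ satisfies $|\xi|_x<a_j$ on $U_\alpha$. Lemma~\ref{lem_transfer} then gives
\[
\|V^{1/2}f_j-u_j\|_{L^\infty}\to0\qquad(t\to+\infty).
\]

The period cells of $\Phi(ty)$ which meet $y(K_\alpha)$ cover this set. They therefore contain at least $\nu t^n\theta^{-n}\Vol(K_\alpha)$ zeros of $\Phi(ty)$. For large $t$, the balls of radius $\rho/t$ around these zeros lie in $\{\chi_\alpha=1\}$. Moreover, $f$ has degree $\pm1$ on each of them, and on their boundaries
\[
|f|\geq\delta:=\min\Big(1,\frac{\delta_1}{2\sqrt V}\Big).
\]
By Lemma~\ref{lem_degree} and \eqref{nu},
\[
\zs(f,\delta)\geq\theta^{-n-1}\nu\,V\,t^n\geq\theta^{-2n-2}B_M\,a_1\cdots a_n\,t^n .
\]
It remains to take $\theta$ close enough to $1$. \qed

\subsection{Proof of Corollaries~\ref{cor_index} and~\ref{cor_exact}}

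For Corollary~\ref{cor_index}, we apply Theorem~\ref{thm_main} with $\Lambda_j=\mu_{k_j}$ and $\eps=1/(2nN)$. By \eqref{weyl}, as $k\to+\infty$,
\[
B_M\Lambda_1\cdots\Lambda_n\sim n!\,(k_1\cdots k_n)^{1/n},\qquad\delta^{-\eps}\leq k^{1/(2n)}=o(\Lambda_j).
\]
This gives the inequality. Its optimality follows from Theorem~\ref{thm_sharp} with $a_j=1$ and $k_j=\dim\E_t$.

We turn to Corollary~\ref{cor_exact}. Write $\Lambda=\Lambda_n$ and $b=n+3$. If $\Lambda_0$ is large, \eqref{sobolev} shows that $f$, its differential and its Hessian are bounded by $\Lambda^b$. Let $\sigma=\Lambda^{-N-nb}$, and let $X$ be the set of points where the least singular value of $df$ is smaller than $\sigma$. By the area formula,
\[
|f(X)|\leq V\sigma\Lambda^{(n-1)b}\leq\Lambda^{-N}.
\]

Let $c\in f(M)\setminus f(X)$ and $\rho=\sigma\Lambda^{-b}$. If $f(x)=c$ and $|v|\leq\rho$, Taylor's formula gives
\[
|f(\exp_xv)-c-df_x(v)|\leq\tfrac12\Lambda^b|v|^2\leq\tfrac12|df_x(v)| .
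\]
Hence the closed balls of radius $\rho/2$ around the points of $f^{-1}(c)$ are disjoint. On each of them $f-c$ has degree $\pm1$, and $|f-c|\geq\sigma\rho/4$ on the boundary. By Lemma~\ref{lem_degree},
\[
\#f^{-1}(c)\leq\zs\big(\Lambda^{-b-1}(f-c),\delta\big),\qquad\delta=\tfrac14\sigma\rho\,\Lambda^{-b-1}.
\]
Constants belong to every $\E_{\Lambda_j}$ and $|c|\leq\Lambda^b$, so $\Lambda^{-b-1}(f-c)\in\A(\Lambda_1,\dots,\Lambda_n)$ when $\Lambda_0$ is large. Moreover $\delta\geq\Lambda_1^{-N'}$ for some $N'=N'(n,N)$. Theorem~\ref{thm_main}, applied with $\eta/2$ and $\eps=1/(2N')$, yields the result. \qed

\section{Proofs of the results on the coarse number of zeros}\label{sec_coarse}

\subsection{Proof of Theorem~\ref{thm_lower} and Corollary~\ref{cor_false}}

Each point of $\Sigma_u$ has a coordinate neighbourhood of distortion $2$ in which $\{u=0\}$ is the hyperplane $\{y_n=0\}$. We can thus find finitely many disjoint patches $(U_\alpha,y)$ of this kind, and compact sets $K_\alpha\subset\Sigma_u\cap U_\alpha$, such that $\sum_\alpha\mathcal H^{n-1}(K_\alpha)\geq m$. Let $\chi_\alpha\in C_c^\infty(U_\alpha,[0,1])$ be equal to $1$ near $K_\alpha$, and set
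\[
\Phi(y)=\frac1{2n}\Big(\sum_{k=1}^n\cos\frac{y_k}4-(n-1)\Big),\qquad v=V^{-1/2}\,\Pi_t\sum_\alpha\chi_\alpha\Phi(ty).
\]
We have $|\Phi|\leq1$, so $\|v\|_{L^2}\leq1$. The frequencies of $\Phi$ satisfy $|\xi|_x\leq\frac12$. By Lemma~\ref{lem_transfer}, $V^{1/2}v-\sum_\alpha\chi_\alpha\Phi(ty)$ tends uniformly to $0$ as $t\to+\infty$.

Consider the cubes of side $8\pi/t$ centred at the points of $(8\pi/t)(\Z^{n-1}\times\{0\})$ which meet $y(K_\alpha)$. They cover $y(K_\alpha)$, so their number is at least $(t/16\pi)^{n-1}\mathcal H^{n-1}(K_\alpha)$. For large $t$ they lie in $\{\chi_\alpha=1\}$.

The function $\Phi(ty)$ equals $1/(2n)$ at the centre of such a cube and is at most $-1/(2n)$ on its boundary. For large $t$, it follows that $v>0$ at the centre and $v\leq-\delta_0$ on the boundary. So $v$ vanishes somewhere on the part of $\{y_n=0\}$ inside the cube, and $u$ vanishes there too. The component of $\{|(u,\dots,u,v)|<\delta_0\}$ containing this common zero cannot meet the boundary of the cube. Different cubes thus give different components, which proves the theorem.

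For the corollary, let $u$ be a multiple of $\varphi_2-s$ of unit norm, where $s$ is a regular value in the range of $\varphi_2$. Then $\Sigma_u$ is not empty, and $u\in\E_\Lambda$ for $\Lambda=\max(1,\mu_2)$. With $\Lambda_1=\dots=\Lambda_{n-1}=\Lambda$ and $\Lambda_n=t$, the left-hand side of \eqref{question} can be of order $t^{n-1}$, while the right-hand side is $O(t)$. This is a contradiction if $n\geq3$.

If $n=2$, we apply the theorem to any $u\in\E_\Lambda$ of unit norm. Then \eqref{question} gives $m\leq16\pi\,C(\delta_0)\Lambda$ for every $m<\mathcal H^1(\Sigma_u)$. \qed

\subsection{Proof of Theorem~\ref{thm_analytic}}

\subsubsection*{Step 1. Polynomial approximation}
If $u=\sum_kc_k\varphi_k\in\E_\Lambda$, the function $\sum_kc_k\cosh(\mu_ks)\varphi_k(x)$ is harmonic on $(-1,1)\times M$ and its $L^2$ norm is at most $2e^\Lambda\|u\|_{L^2}$. We apply to it the analytic interior estimates for elliptic equations \cite{MN}. They provide finitely many closed cubes $Q_a$ in analytic coordinates, whose interiors cover $M$, with the following property. The concentric double cube $Q_a^*$ has diameter at most $1$, and every $u\in\E_\Lambda$ extends holomorphically to the concentric complex ball of radius $10\operatorname{diam}Q_a^*$, where it is bounded by $Ce^\Lambda\|u\|_{L^2}$.

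By Cauchy's estimates, the Taylor polynomial $P$ of degree $d$ of $u$ at the centre satisfies
\begin{equation}\label{taylor}
\sup_{Q_a^*}|u-P|\leq Ce^\Lambda2^{-d}\|u\|_{L^2}.
\end{equation}

\subsubsection*{Step 2. A lower bound on small balls}
We claim that there is $C_2>0$ such that, if $\Lambda\geq1$, $u\in\E_\Lambda$, $\|u\|_{L^2}=1$, $x\in Q_a^*$ and $0<\rho\leq\frac12$, then
\begin{equation}\label{small_ball}
\max\{|u(x')|:x'\in Q_a^*,\ |x'-x|\leq\rho\}\geq\rho^{C_2\Lambda}.
\end{equation}
Estimates of this kind are classical \cite{DF,JL}, and we include the short proof.

Suppose first that $|u(x_0)|\geq e^{-C\Lambda}$ at some point $x_0\in Q_a^*$. We apply Lemma~\ref{lem_kov} to the function $\zeta\mapsto u(x_0+\zeta(x-x_0))/u(x_0)$, which is bounded by $e^{C'\Lambda}$ for $|\zeta|<5$, with $E=[1-\rho,1]$. This gives \eqref{small_ball} on $Q_a^*$.

If $Q_b$ overlaps $Q_a$, we use this bound with $x$ interior to both cubes and with a fixed small $\rho$. We obtain a point of $Q_b$ at which $|u|\geq e^{-C''\Lambda}$. Since $\max|u|\geq V^{-1/2}$ and $M$ is connected, every cube is reached in a bounded number of steps, and the claim follows.

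\subsubsection*{Step 3. Counting the components}
It suffices to count, for one fixed $a$, the components of $\{|f|<\delta\}$ which contain a zero of $f$ in $Q_a$. We assume that there is at least one.

By \eqref{taylor}, there is a polynomial map $P$ with $|f-P|\leq\delta/8$ on $Q_a^*$, of degree at most $C(\Lambda_n+\log(1/\delta))$. The set
\[
G=Q_a^*\cap\{|P|^2\leq\delta^2/4\}
\]
is contained in $\{|f|<\delta\}$ and contains $Q_a^*\cap\{|f|\leq\delta/4\}$. Let $\rho=c\,\delta\Lambda_n^{-n-1}$. If $c>0$ is small enough, \eqref{sobolev} shows that $G$ contains the closed ball of radius $\rho$ around any zero $x\in Q_a$ of $f$.

Now let $u=f_1/\|f_1\|_{L^2}$ and $\lambda=\rho^{C_2\Lambda_1}$. By \eqref{taylor}, there is a polynomial $P_0$ with $|u-P_0|\leq\lambda/4$ on $Q_a^*$ and
\[
\deg P_0\leq C\Lambda_1\log(1/\rho)\leq C'\Lambda_1\log(\Lambda_n/\delta).
\]
If $x\in Q_a$ is a zero of $f$, then $|P_0(x)|\leq\lambda/4$. On the other hand, \eqref{small_ball} shows that $|P_0|\geq3\lambda/4$ somewhere in the ball of radius $\rho$ around $x$. So the polynomial $P_0^2-\lambda^2/4$ is not identically zero, and it vanishes at some point of that ball.

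Each component that we are counting thus contains a component of $G$ which meets $\{P_0^2=\lambda^2/4\}$. Theorem~\ref{thm_BB} bounds the number of these by a constant times $\Lambda_1\log(\Lambda_n/\delta)\,(\Lambda_n+\log(1/\delta))^{n-1}$, as required. \qed

\subsection{Verification of Example~\ref{ex_torus}}

The radial Bessel function $\int_{\mathbb S^{n-1}}\cos(v\cdot y)\,d\sigma(v)$ is positive at $0$ and negative on some sphere $\{|y|=\rho\}$. Rational points are dense in $\mathbb S^{n-1}$, so some finite sum $\Phi(y)=\sum_ic_i\cos(v_i\cdot y)$ with rational unit vectors $v_i$ has the same two properties. Let $q\geq\max(n,\rho)$ be an integer such that $qv_i\in\Z^n$ for all $i$. Up to a fixed normalizing factor, we take
\[
f_j(x)=\sin(jax_n)\quad(1\leq j<n),\qquad f_n(x)=\Phi(qbx).
\]
The balls of radius $\rho/(qb)$ around the points of $(2\pi/b)\Z^n$ are disjoint. The function $f_n$ is positive at their centres and bounded above by a fixed negative constant on their boundaries. Exactly $2ab^{n-1}$ of the centres lie on the hyperplanes $\{\sin(ax_n)=0\}$, where $f_1,\dots,f_{n-1}$ all vanish. Each of the corresponding balls contains a zero of $f$, and, for a fixed small $\delta$, the whole component of $\{|f|<\delta\}$ through this zero. \qed

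\section{Appendix}\label{sec_appendix}

\subsection{Frequency localization}

The two lemmas below are standard facts of microlocal analysis. We prove them in the form used above.

\begin{lemma}\label{lem_phase}
Let $(U,y)$ be a coordinate patch, $b\in C_c^\infty(U)$, $\kappa>0$ and $N\geq1$. There is $C>0$ such that, if $\xi\in\R^n$ and $k\geq1$ satisfy $\big||\xi|_x-\mu_k\big|\geq\kappa(|\xi|+\mu_k)$ for all $x\in\supp b$, then
\[
\Big|\int_Mb\,e^{-i\xi\cdot y}\varphi_k\,d\Vol\Big|\leq C(1+|\xi|+\mu_k)^{-N}.
\]
\end{lemma}

\begin{proof}
Denote the integral by $I(b)$. We may assume that $R=|\xi|+\mu_k\geq1$. The function $p(x)=|\xi|_x^2-\mu_k^2$ satisfies $|p|\geq cR^2$ on $\supp b$, and all its derivatives are $O(R^2)$ there. For every smooth $w$ supported in $\supp b$,
\[
(-\Delta-\mu_k^2)(we^{-i\xi\cdot y})=e^{-i\xi\cdot y}(pw+Lw),
\]
where $L$ is a differential operator of order two whose coefficients are $O(R)$ together with their derivatives. Integrating against $\varphi_k$ gives $I(pw+Lw)=0$. With $w=b/p$, we get $I(b)=-I(L(b/p))$. The function $L(b/p)$ is supported in $\supp b$, and
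\[
\|L(b/p)\|_{C^l}\leq C_lR^{-1}\|b\|_{C^{l+2}}.
\]
The lemma follows after $N$ iterations, since $\|\varphi_k\|_{L^1}\leq V^{1/2}$.
\end{proof}

\begin{lemma}\label{lem_transfer}
Let $(U,y)$ be a coordinate patch, let $\chi\in C_c^\infty(U,\R)$ and $a>0$. Let $\Phi$ be a real finite sum of exponentials $e^{i\xi\cdot y}$ whose frequencies satisfy $|\xi|_x<a$ for all $x\in\supp\chi$. Then $u_t=\chi\,\Phi(ty)$ satisfies $\|u_t-\Pi_{at}u_t\|_{L^\infty}\to0$ as $t\to+\infty$.
\end{lemma}

\begin{proof}
By compactness, there is $\kappa>0$ such that $|\xi|_x\leq(1-\kappa)a$ on $\supp\chi$ for every frequency $\xi$ of $\Phi$. If $\mu_k>at$, then $\mu_k-|t\xi|_x\geq\kappa\mu_k$ and $|t\xi|\leq C\mu_k$. Lemma~\ref{lem_phase} gives $|\langle u_t,\varphi_k\rangle|\leq C_N\mu_k^{-N}$. By \eqref{sobolev}, for $at\geq1$,
\[
\|u_t-\Pi_{at}u_t\|_{L^\infty}\leq C_N\sum_{\mu_k>at}\mu_k^{n-N}.
\]
By \eqref{weyl}, this tends to $0$ when $N>2n$.
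\end{proof}

\subsection{A criterion for stability}

\begin{lemma}\label{lem_degree}
Let $f:M\to\R^n$ be continuous and let $\mathcal B$ be a closed coordinate ball. Assume that $|f|\geq\delta$ on $\partial\mathcal B$ and that the Brouwer degree of $f$ on $\mathcal B$, with respect to $0$, is not zero. Then the interior of $\mathcal B$ contains a stable component of $\{|f|<\delta\}$.
\end{lemma}

\begin{proof}
A component of $\{|f|<\delta\}$ which meets $\mathcal B$ lies in its interior. By compactness, only finitely many of these components contain zeros of $f$. The degree being additive, $f$ has nonzero degree on one of them, say $W$. On $\partial W$ we have $|f|=\delta$. If $\|h-f\|_{L^\infty}<\delta$, the linear homotopy from $f$ to $h$ does not vanish on $\partial W$. So $h$ has the same degree on $W$ and has a zero there.
\end{proof}

\subsection{Results from algebraic geometry}

\begin{theorem}[Nash \cite{Nash}, Tognoli \cite{Tognoli}; see {\cite[Chapter 14]{BCR}}]\label{thm_nash}
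Every closed smooth manifold is diffeomorphic to a nonsingular real algebraic subset of some $\R^L$.
\end{theorem}

\begin{lemma}\label{lem_bezout}
Let $M\subset\R^L$ be a compact nonsingular real algebraic set of dimension $n$. There is $C>0$ such that, if $P_1,\dots,P_n$ are real polynomials of degrees at most $d_1,\dots,d_n\geq1$, then the restriction of $(P_1,\dots,P_n)$ to $M$ has at most $Cd_1\cdots d_n$ nondegenerate zeros.
\end{lemma}

\begin{proof}
We can cover $M$ by finitely many open sets, on each of which some polynomials $R_1,\dots,R_{L-n}$ vanishing on $M$ have independent gradients. A nondegenerate zero in such a set is a nondegenerate solution in $\C^L$ of the square system $R_1=\dots=R_{L-n}=P_1=\dots=P_n=0$. The classical B\'ezout theorem bounds the number of these solutions by the product of the degrees.
\end{proof}

In the next statement, the mixed volume is normalized so that $\mathrm{MV}(K,\dots,K)$ is the volume of $K$. For balls of radii $R_1,\dots,R_n$ it equals $\omega_nR_1\cdots R_n$.

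\begin{theorem}[Bernstein \cite{Bernstein}; see {\cite[Section 5.5]{Fulton}}]\label{thm_bernstein}
A system of $n$ Laurent polynomials in $n$ variables, with Newton polytopes $N_1,\dots,N_n$, has at most $n!\,\mathrm{MV}(N_1,\dots,N_n)$ isolated solutions in $(\C^*)^n$.
\end{theorem}

\begin{theorem}[Barone and Basu \cite{BB1}, Milnor \cite{Milnor}]\label{thm_BB}
Let $Q\subset\R^n$ be a closed cube, and let $P\neq0$ and $R$ be real polynomials of degrees at most $d\geq1$ and $D\geq1$. At most $C_n\,dD^{n-1}$ connected components of $Q\cap\{R\leq0\}$ meet $\{P=0\}$.
\end{theorem}

When $2d\leq D$, this follows from the main theorem of \cite{BB1}, applied on the variety $\{P=0\}$ to the sign conditions of $R$ and of the $2n$ affine functions defining $Q$. When $2d>D$, it follows from Milnor's bound $C_nD^n$ on the total number of components.

\subsection{A Remez inequality for analytic functions}

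\begin{lemma}[Kovrijkine {\cite[Lemma 1]{Kovrijkine}}]\label{lem_kov}
There is an absolute constant $C$ with the following property. Let $F$ be holomorphic in $\{|\zeta|<5\}$, with $|F(0)|\geq1$, and let $K=\max_{|\zeta|\leq4}|F(\zeta)|$. For every measurable set $E\subset[0,1]$ of positive measure,
\[
\sup_{[0,1]}|F|\leq\Big(\frac C{|E|}\Big)^{\log K/\log2}\sup_E|F| .
\]
\end{lemma}

\begin{thebibliography}{99}

\bibitem{AK1} D. Akhiezer, B. Kazarnovskii, \emph{On common zeros of eigenfunctions of the Laplace operator}, Abh. Math. Semin. Univ. Hambg. 87 (2017).

\bibitem{AK2} D. Akhiezer, B. Kazarnovskii, \emph{Average number of zeros and mixed symplectic volume of Finsler sets}, Geom. Funct. Anal. 28 (2018).

\bibitem{Arnold} V. I. Arnold, \emph{Arnold's problems}, Springer and PHASIS, 2004.

\bibitem{BB1} S. Barone, S. Basu, \emph{Refined bounds on the number of connected components of sign conditions on a variety}, Discrete Comput. Geom. 47 (2012).

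\bibitem{BB2} S. Barone, S. Basu, \emph{On a real analog of Bezout inequality and the number of connected components of sign conditions}, Proc. Lond. Math. Soc. 112 (2016).

\bibitem{Bernstein} D. N. Bernstein, \emph{The number of roots of a system of equations}, Funct. Anal. Appl. 9 (1975).

\bibitem{BCR} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem{BLS} L. Buhovsky, A. Logunov, M. Sodin, \emph{Eigenfunctions with infinitely many isolated critical points}, Int. Math. Res. Not. (2020).

\bibitem{BP} L. Buhovsky, J. Payette, I. Polterovich, L. Polterovich, E. Shelukhin, V. Stojisavljevi\'c, \emph{Coarse nodal count and topological persistence}, J. Eur. Math. Soc., arXiv:2206.06347.

\bibitem{DF} H. Donnelly, C. Fefferman, \emph{Nodal sets of eigenfunctions on Riemannian manifolds}, Invent. Math. 93 (1988).

\bibitem{EMP} H. Edelsbrunner, D. Morozov, A. Patel, \emph{Quantifying transversality by measuring the robustness of intersections}, Found. Comput. Math. 11 (2011).

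\bibitem{FK} P. Franek, M. Kr\v{c}\'al, \emph{Robust satisfiability of systems of equations}, J. ACM 62 (2015).

\bibitem{Fulton} W. Fulton, \emph{Introduction to toric varieties}, Princeton University Press, 1993.

\bibitem{Gichev} V. M. Gichev, \emph{Some remarks on spherical harmonics}, St. Petersburg Math. J. 20 (2009).

\bibitem{JL} D. Jerison, G. Lebeau, \emph{Nodal sets of sums of eigenfunctions}, in Harmonic analysis and partial differential equations, University of Chicago Press, 1999.

\bibitem{Kovrijkine} O. Kovrijkine, \emph{Some results related to the Logvinenko--Sereda theorem}, Proc. Amer. Math. Soc. 129 (2001).

\bibitem{Milnor} J. Milnor, \emph{On the Betti numbers of real varieties}, Proc. Amer. Math. Soc. 15 (1964).

\bibitem{MN} C. B. Morrey, L. Nirenberg, \emph{On the analyticity of the solutions of linear elliptic systems of partial differential equations}, Comm. Pure Appl. Math. 10 (1957).

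\bibitem{Nash} J. Nash, \emph{Real algebraic manifolds}, Ann. of Math. 56 (1952).

\bibitem{PS} L. Polterovich, M. Sodin, \emph{Nodal inequalities on surfaces}, Math. Proc. Cambridge Philos. Soc. 143 (2007).

\bibitem{Schneider} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, second edition, Cambridge University Press, 2014.

\bibitem{SS} I. Silvestre-Rosell\'o, V. Stojisavljevi\'c, \emph{Coarse nodal counts on sub-Riemannian manifolds}, arXiv:2608.01446.

\bibitem{Tognoli} A. Tognoli, \emph{Su una congettura di Nash}, Ann. Scuola Norm. Sup. Pisa 27 (1973).

\bibitem{Yomdin} Y. Yomdin, \emph{Global bounds for the Betti numbers of regular fibers of differentiable mappings}, Topology 24 (1985).

\end{thebibliography}

\end{document}
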